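# Notes on magic identities: logarithmic insertions and next-to-fishnet integrals to all loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conjectured duality between Coulomb-branch amplitudes and the octagon of planar $\mathcal N=4$ super-Yang-Mills theory predicts "magic identities" among dual conformal invariant (DCI) integrals, which have been worked out through six loops. We derive an infinite family of such relations from the integrals themselves, without the duality and without an ansatz. For all $a\le b$, the sum of next-to-fishnet integrals at $ab+1$ loops equals $2(a+b-1)$ times a single determinant of ladders. This establishes the evaluation conjectured by Caron-Huot and Coronado, whose first nontrivial case is at five loops. We trade the extra loop for two logarithms inserted in the fishnet, and show that their sum over the lattice reduces to its corners. The same method gives a short proof of the four-loop magic identity, previously verified by bootstrap.

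## I. Introduction

Four-point conformal integrals are the building blocks of half-BPS correlators and Coulomb-branch amplitudes in $\mathcal N=4$ super-Yang-Mills theory, but few statements about them hold at every loop order. The classic ones are the ladder formula [1], the magic identities generated by the symmetry of the double box [2], and the Basso-Dixon formula for fishnets [3–5].

Many more relations are expected. Caron-Huot and Coronado [6] proposed that the Coulomb-branch amplitude equals the octagon [7], which integrability expresses through determinants of ladders. Each component $M_{a,b}$ then starts with a fishnet at $ab$ loops. At the next order a sum of *next-to-fishnet* integrals should give one more determinant. Comparing different components yields new magic identities from four loops on.

He, Jiang, Liu and Zhang [8] enumerated these identities through six loops, assuming the duality. They confirmed the four-loop one by fitting a polylogarithmic ansatz for each integral to asymptotic data. The five-loop next-to-fishnet relation contains two integrals that remained unknown. Later work treats families that obey boxing equations [9], extends the bootstrap [10], and studies the determinants themselves [11]. To our knowledge, neither the four-loop identity nor any next-to-fishnet relation with $a\ge2$ has been derived from the integrals.

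In this paper we give both derivations. In sec. II we state the main result, eq. (6), and prove some identities for logarithms inserted at one quartic vertex. In sec. III they yield the four-loop magic identity. In sec. IV they reduce the next-to-fishnet sum to logarithms at the corners of the lattice. We evaluate these with the eigenfunctions of Derkachov and Olivucci [4]. Completeness of those eigenfunctions is a conjecture in [4], and Appendix A shows that it is not needed here. We close with open questions in sec. V.

## II. From fishnets to logarithmic insertions

### A. Review: fishnets and determinants of ladders

We work in Euclidean space with measure $d^4x/\pi^2$. We write $(pq)=(p-q)^2$ and $[pq]=\log(pq)$, where a numeral $i$ stands for $x_i$. The kinematic variables are

$$
u=\frac{(12)(34)}{(13)(24)},\quad v=\frac{(14)(23)}{(13)(24)},\quad \Lambda=2\sigma=\log\frac uv,\quad 2(\cosh\sigma-\cos\varphi)=\frac1{\sqrt{uv}} .
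$$

The $p$-loop ladder $F_p$, normalized as in [8], is a moment [5, 12]:

$$
f_p\equiv p!(p-1)!\,F_p=\int d\mu\,\eta^{p-1},\qquad d\mu=\frac{\cosh\sigma-\cos\varphi}{\cosh t-\cos\varphi}\,d\eta,\qquad \eta=t^2-\sigma^2\in(0,\infty). \tag{1}
$$

The determinants of ladders are

$$
F_{i_1,\dots,i_a}=\frac{\det\left(f_{i_m-m+k}\right)_{k,m=1}^a}{\prod_m i_m!\,(i_m-1)!}. \tag{2}
$$

The fishnet has integration points $y_{ij}$ in columns $i=1,\dots,a$ (left to right) and rows $j=1,\dots,b$ (bottom to top). On the boundary we set $y_{0,j}=x_1$ and $y_{a+1,j}=x_3$ for $0\le j\le b+1$, and $y_{i,0}=x_4$ and $y_{i,b+1}=x_2$ for $1\le i\le a$. Each integration point is joined to its four neighbours. The fishnet with an insertion $O$ is

$$
\langle O\rangle=(13)^b(24)^a\int\prod_{i,j}\frac{d^4y_{ij}}{\pi^2}\,\frac{O}{\prod_{\text{edges}}(pq)} . \tag{3}
$$

The Basso-Dixon formula reads $\langle1\rangle=F_{b-a+1,\,b-a+3,\dots,\,a+b-1}$ for $a\le b$.

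A cluster of two or more vertices with $n$ outgoing edges has degree of convergence $n-4\ge2$. If a cluster approaches an external point on which $m$ of these edges end, the degree is $n-2m\ge2$. Logarithmic insertions therefore converge absolutely, and we may integrate in any order.

*Next-to-fishnet integrals.* An extra loop is added by the factor

$$
\Phi(pr|qs)=\int\frac{d^4x_0}{\pi^2}\frac{(pr)(qs)}{(0p)(0q)(0r)(0s)} . \tag{4}
$$

For a quadrilateral with consecutive corners $\alpha,\beta,\gamma,\delta$, and for a vertex $y$ with neighbours $N,E,S,W$, define

$$
B=\Phi(\alpha\gamma|\beta\delta)-\Phi(\alpha\beta|\gamma\delta)-\Phi(\alpha\delta|\beta\gamma),\qquad H_y=\Phi(yE|NS)+\Phi(yN|EW). \tag{5}
$$

The terms of $B$ are the inverse square and squeeze factors of [8]. Those of $H_y$ replace the vertex by a double box in its two orientations. Let $B_{ij}$ belong to the face with lower left corner $y_{ij}$. Our main result is that, for all $1\le a\le b$,

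$$
\boxed{\;\mathcal N_{a,b}\equiv\sum_{i=1}^{a-1}\sum_{j=1}^{b-1}\langle B_{ij}\rangle+\sum_{y}\langle H_y\rangle=2(a+b-1)\,F_{b-a+1,\,b-a+3,\dots,\,a+b-3,\,a+b}\;} \tag{6}
$$

The indices are those of the fishnet with the last one raised by one. This is the value predicted in [6] for $M^{(ab+1)}_{a,b}$, up to the overall sign of that component.

### B. Identities at a single vertex

Let $y$ be a vertex with neighbours $p,q,r,s$, and let $\langle\cdot\rangle_y$ denote the integral over $y$ alone, with its four propagators. Define

$$
\theta_{pq}=[pq]-[yp]-[yq],\qquad D_y(pq)=\theta_{pq}-\theta_{rs}=-D_y(rs).
$$

For a quadrilateral define

$$
U=\log\frac{(\alpha\gamma)(\beta\delta)}{(\alpha\beta)(\gamma\delta)},\qquad V=\log\frac{(\alpha\gamma)(\beta\delta)}{(\alpha\delta)(\beta\gamma)},\qquad g(\alpha,\beta,\gamma,\delta)=\tfrac12\,(UV-B).
$$

The function $g$ is dihedrally symmetric and vanishes when two adjacent corners coincide. For $D=D_y(pq)$ and any further point $c$, we claim

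$$
\langle D\rangle_y=0, \tag{7}
$$

$$
\big\langle D\,([yc]-[yp])\big\rangle_y=\big\langle g(y,p,c,q)\big\rangle_y, \tag{8}
$$

$$
\big\langle D\,([yq]-[yp])\big\rangle_y=0. \tag{9}
$$

These can be multiplied by anything independent of $y$ and used inside (3). Equation (9) is the case $c=q$ of (8).

*Derivation.* We use the operator

$$
(\mathsf hf)(y)=\lim_{\varepsilon\to0}\Big[(1-\log\varepsilon^2)f(y)-\int_{|x-y|>\varepsilon}\frac{d^4x}{\pi^2}\frac{f(x)}{(x-y)^4}\Big],
$$

which is $\log(-\Box)$ up to a constant, familiar from conformal spin chains [4]. Put $T_{pq}=1/\big((yp)(yq)\big)$. Invert the integration variable about $y$, and denote images by primes, so that $[p'q']=\theta_{pq}$. The integral of $1/\big((xp')(xq')\big)$ over $|x|<1/\varepsilon$ is $1-\log\varepsilon^2-[p'q']+o(1)$. Hence

$$
\mathsf h\,T_{pq}=\theta_{pq}T_{pq},\qquad \mathsf h\big(([yc]-[yp])T_{pq}\big)=\big(([yc]-[yp])\theta_{pq}-\tilde g\big)T_{pq}, \tag{10}
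$$

where

$$
\tilde g=\int\frac{d^4x}{\pi^2}\,\frac{[xc']-[xp']}{(xp')(xq')} .
$$

The first equation in (10) is the infinitesimal star-triangle relation.

The truncated kernel of $\mathsf h$ is symmetric. The truncated versions of (10) are bounded, uniformly in $\varepsilon<1$, by $T_{pq}$ times a polynomial in logarithms of distances. Dominated convergence therefore gives $\int T_{rs}\,\mathsf hf=\int f\,\mathsf hT_{rs}$ for both functions $f$ in (10). This proves (7), and (8) with $\tilde g$ in place of $g$.

To see that $\tilde g=g$, scale to $(p'q')=1$ and put $(c'q')=z\bar z=e^{-U}$ and $(c'p')=(1-z)(1-\bar z)=e^{-V}$. The Laplacian in $c'$ is $\Box=\frac4{z-\bar z}\partial\bar\partial\,(z-\bar z)$, and $\Box\tilde g=4\Phi$ with $\Phi=\Phi(yc|pq)$. The box function $\phi=(z-\bar z)\Phi$ obeys

$$
\partial\phi=\frac Vz+\frac U{1-z},\qquad \bar\partial\phi=-\frac V{\bar z}-\frac U{1-\bar z}.
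$$

We have $B=-m\Phi$ with $m=2z\bar z-z-\bar z$. Setting $R=Ve^U+Ue^V-me^{U+V}$, differentiation gives

$$
\partial\bar\partial(m\phi)=2\phi+(z-\bar z)R,\qquad \partial\bar\partial\big((z-\bar z)UV\big)=-(z-\bar z)R .
$$

So $\Box g=4\Phi$ as well. The difference $g-\tilde g$ is harmonic, bounded near $p'$ and $q'$, and grows at most like a power of a logarithm. It is thus constant, and it vanishes at $c'=p'$.

*The double box.* At a lattice vertex we write

$$
D^+=\theta_{NW}-\theta_{SE},\quad D^-=\theta_{NE}-\theta_{SW},\quad w=\theta_{NW}-\theta_{SW},\quad e=\theta_{SE}-\theta_{NE}.
$$

Then $w-e=D^++D^-$, and $w$ does not depend on $E$. In the frame $S=0$, $N=\infty$ we have $w=\log(y^2/W^2)$ and $e=\log(E^2/y^2)$.

On the cylinder with coordinate $\log y^2$, the propagator $|y||y'|/(y-y')^2$ is diagonal. On a plane wave of frequency $\nu$ times a spherical harmonic of degree $n-1$, its eigenvalue is $G=1/(\nu^2+n^2/4)$. The box is $G^2$ and the double box is $G^3$. The insertions $w$ and $e$ act as $i\partial_\nu$ on the first and second factor of $G^2$, so

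$$
\tfrac12(w^2+e^2)-2we\ \longmapsto\ -GG''+2G'^2=G^3\,(1/G)''=2G^3 .
$$

The two orientations of the double box are equal [2]. Moreover $\langle D^+D^-\rangle_y=0$ by (7) and (9), because the $y$-dependent part of $D^-$ is $([yW]-[yN])+([yS]-[yE])$. We conclude that

$$
\langle H_y\rangle_y=\Big\langle\tfrac12(D^+)^2+\tfrac12(D^-)^2-we\Big\rangle_y . \tag{11}
$$

## III. The four-loop magic identity

Take $a=b=2$, and let $x_5,x_6,x_7,x_8$ be the vertices adjacent to the pairs $12$, $23$, $34$, $41$. Define

$$
\epsilon_{pq}=\frac{(1p)(3q)-(1q)(3p)}{(13)(pq)}=-\epsilon_{qp}.
$$

In the notation of [6, 8], $\langle1\rangle=\mathcal I^{f2}$. The two terms of $\langle\epsilon_{68}\rangle$ are $\mathcal I^f$ and $-\mathcal I^{d2}$, and $\langle\epsilon_{75}\rangle$ is its image under $u\leftrightarrow v$. The magic identity

$$
\mathcal I^f(u,v)+\mathcal I^f(v,u)=\mathcal I^{d2}(u,v)+\mathcal I^{d2}(v,u)+\mathcal I^{f2}(u,v)
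$$

therefore reads

$$
\langle\epsilon_{68}+\epsilon_{75}-1\rangle=0. \tag{12}
$$

Choose $x_1=0$ and $x_3=\infty$, so that $\epsilon_{pq}=(p^2-q^2)/(p-q)^2$. This insertion lowers a degree of convergence by at most one, so all integrals below converge. We have $p\cdot\partial_p[pq]=1+\epsilon_{pq}$. Applying $p\cdot\partial_p$ to (7) thus gives

$$
\langle D_y(pq)\,\epsilon_{py}\rangle_y=\langle\epsilon_{pq}-\epsilon_{py}\rangle_y . \tag{13}
$$

*An identity at the external points.* Let $\mathcal F=\langle\epsilon_{85}\rangle/(24)^2$. The function $x_2^2x_4^2\mathcal F$ is invariant under dilatations and $O(4)$, so it is a convolution kernel on the cylinder.

The operator $\mathsf h+\log x^2$, written as an operator on $x^2f$, is also such a convolution. Its kernel is proportional to $x^2x'^2/(x-x')^4$, and the logarithm converts the flat cutoff into the invariant one. Both convolutions are diagonal in the same harmonics, so they commute:

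$$
(\mathsf h_2+\log x_2^2)\,\mathcal F=(\mathsf h_4+\log x_4^2)\,\mathcal F .
$$

The integrand of $\mathcal F$ depends on $x_2$ and $x_4$ only through two propagators each. By (10) we obtain $\langle\mathcal E\,\epsilon_{85}\rangle=0$, where in covariant form

$$
\mathcal E=\big([56]-[25]-[26]+[12]+[23]\big)-\big([78]-[47]-[48]+[14]+[34]\big).
$$

*The same insertion from the inside.* From the definition of $D$,

$$
\begin{aligned}
D_7(68)+D_8(57)-D_5(68)-D_6(57)&=\mathcal E+\mathcal R,\\
D_8(15)-D_5(18)+D_7(36)-D_6(37)&=-2\mathcal R,
\end{aligned} \tag{14}
$$

with $\mathcal R=[56]-[78]-[15]+[18]-[36]+[37]$. So $\mathcal E$ is the first line plus half the second.

Multiply by $\epsilon_{85}$ and integrate. The terms at $x_6$ and $x_7$ vanish by (7). By (13) and $\epsilon_{p1}=1$, the other four become

$$
\begin{aligned}
D_8(57)&\to\epsilon_{75}-\epsilon_{85}, & D_5(68)&\to\epsilon_{86}-\epsilon_{85},\\
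D_8(15)&\to-1-\epsilon_{85}, & D_5(18)&\to1-\epsilon_{85}.
\end{aligned}
$$

Combining them as in (14) gives $0=\langle\mathcal E\,\epsilon_{85}\rangle=\langle\epsilon_{75}+\epsilon_{68}-1\rangle$, which proves (12).

## IV. Next-to-fishnet identities to all loops

### A. From the bulk to the corners

*The sum over faces.* Label the face $(i,j)$ by $\alpha=y_{ij}$, $\beta=y_{i,j+1}$, $\gamma=y_{i+1,j+1}$, $\delta=y_{i+1,j}$. The definitions give

$$
\begin{aligned}
V_{ij}-V_{i-1,j}&=w_{i,j+1}-w_{ij}+D^-_{ij}-D^+_{i,j+1}, & V_{0,j}&=0,\\
U_{ij}-U_{i,j-1}&=w_{i+1,j}-e_{ij}, & U_{i,0}&=U_{i,b}=0 .
\end{aligned} \tag{15}
$$

The boundary values vanish because two corners of a boundary face coincide.

Applying (7) and (8) at $\alpha$ and at $\beta$ shows that $\langle U_{ij}D^-_{ij}\rangle$ and $-\langle U_{ij}D^+_{i,j+1}\rangle$ both equal $\langle g(\alpha,\beta,\gamma,\delta)\rangle$. Therefore

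$$
\langle B_{ij}\rangle=\big\langle U_{ij}\,(V_{ij}-D^-_{ij}+D^+_{i,j+1})\big\rangle=\Big\langle U_{ij}\sum_{k\le i}(w_{k,j+1}-w_{kj})\Big\rangle .
$$

In the second step we summed the first line of (15). The $D$'s in columns $k<i$ drop out by (7).

Now sum by parts in $j$, use the second line of (15), and exchange the sums over $i$ and $k$:

$$
\sum_{i,j}\langle B_{ij}\rangle=\sum_{j=1}^b\sum_{k=1}^a\Big\langle w_{kj}\sum_{i=k}^{a-1}(e_{ij}-w_{i+1,j})\Big\rangle .
$$

The inner sum equals $e_{kj}-e_{aj}-\sum_{i>k}(D^+_{ij}+D^-_{ij})$. These $D$'s also drop out, since $w_{kj}$ does not depend on columns to its right. The term $w_{kj}e_{kj}$ cancels the last term of (11), and we are left with

$$
\mathcal N_{a,b}=\frac12\sum_{y,\pm}\big\langle(D_y^\pm)^2\big\rangle-\sum_{j=1}^b\Big\langle e_{aj}\sum_{k=1}^aw_{kj}\Big\rangle . \tag{16}
$$

*The sum over rows.* For the layer between rows $j$ and $j+1$, with $0\le j\le b$, define

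$$
\begin{aligned}
Z_j^+&=[13]+\sum_{i=1}^a[y_{ij}\,y_{i,j+1}]-\sum_{i=0}^a[y_{ij}\,y_{i+1,j+1}],\\
Z_j^-&=[13]+\sum_{i=1}^a[y_{ij}\,y_{i,j+1}]-\sum_{i=0}^a[y_{i+1,j}\,y_{i,j+1}].
\end{aligned}
$$

For $j=0$ and $j=b$, each involves only one corner vertex. For example, $Z_b^+=[y_{ab}2]-[y_{ab}3]+[13]-[12]$. With $Y=Z_b^+-Z_0^-$, telescoping gives

$$
\sum_iD^\pm_{ij}=Z^\pm_{j-1}-Z^\pm_j,\qquad \sum_iw_{ij}=Z^-_{j-1}-Z^+_j,\qquad \sum_je_{aj}=Y+\Lambda . \tag{17}
$$

The difference $Z_j^+-Z_b^+$ is a sum of $D^+$'s above row $j$. Of those vertices, $e_{aj}$ depends only on $y=y_{a,j+1}$, through $[yS]-[yE]$. So (7) and (9) give $\langle e_{aj}Z_j^+\rangle=\langle e_{aj}Z_b^+\rangle$. By reflection, $\langle e_{aj}Z^-_{j-1}\rangle=\langle e_{aj}Z_0^-\rangle$. The second term of (16), with its sign, is therefore $\langle Y(Y+\Lambda)\rangle$.

*The sum over vertices.* We first show that all $Z_j^+$ have the same second moments.

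For $j<j'$ we have $\langle Z_j^+Z_{j'}^+\rangle=\langle Z_0^+Z_{j'}^+\rangle=\langle Z_0^+Z_b^+\rangle$, by (17) and (7).

For the squares, put $g_i=g(y_{ij},y_{i,j-1},y_{i+1,j+1},y_{i+1,j})$, so that $g_0=g_a=0$. The part of $Z_{j-1}^++Z_j^+$ that depends on $y=y_{ij}$ is

$$
\big([yS]-[y\,y_{i+1,j+1}]\big)+\big([yN]-[y\,y_{i-1,j-1}]\big).
$$

Equation (8) then gives

$$
\big\langle(Z_{j-1}^+)^2-(Z_j^+)^2\big\rangle=\sum_i\big\langle D_{ij}^+(Z_{j-1}^++Z_j^+)\big\rangle=\sum_{i=1}^a\langle g_i-g_{i-1}\rangle=0 .
$$

Consequently $\langle(\sum D^+)^2\rangle$ takes the same value, $C^+=\langle(Z_b^+-Z_0^+)^2\rangle$, whether the sum runs over one row or over the whole lattice. Transposing the lattice shows that one column also gives $C^+$.

By (7), $\langle D_y^+D_{y'}^+\rangle$ vanishes unless $y$ and $y'$ are equal or adjacent. Adding the squares of all $b$ rows and all $a$ columns counts each adjacent ordered pair once and each diagonal term twice. Subtracting the square of the total leaves

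$$
\sum_y\big\langle(D_y^+)^2\big\rangle=(a+b-1)\,C^+ .
$$

The same holds for $D^-$ by reflection. With $K=a+b$, eq. (16) becomes

$$
\mathcal N_{a,b}=\frac{K-1}2\sum_\pm\big\langle(Z_b^\pm-Z_0^\pm)^2\big\rangle+\big\langle Y(Y+\Lambda)\big\rangle . \tag{18}
$$

Only logarithms at the four corners remain.

### B. From the corners to determinants of ladders

Set $x_1=0$ and $x_3=\infty$. For a row $y=(y_1,\dots,y_a)$, with $y_0=0$, let $\mathsf V=\prod_i(y_{i-1}y_i)^{-1}$. Inserting $e^{sZ_j^+}$ turns the corresponding layer into the kernel

$$
\mathsf Q_+(s;y,y')=\mathsf V\prod_{i=1}^a(y_iy_i')^{s-1}(y_{i-1}y_i')^{-s}.
$$

Inserting $e^{sZ_j^-}$ gives $\mathsf Q_-(s)=\mathsf Q_+(\bar s)^\dagger$, where the adjoint is taken with weight $\mathsf V^{-1}$.

Up to normalization, $\mathsf Q_+(s)$ is the operator $\mathbb Q_a(-1-s)$ of [4] at $i\lambda=1$. We use three results of that work.

1. The operators $\mathsf Q_+(s)$ commute for different $s$.

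2. They have orthogonal eigenfunctions labelled by $\nu_k\in\mathbb R$ and integers $n_k\ge1$, for $k=1,\dots,a$, and by spin indices. Put $\xi_k^\pm=i\nu_k\pm n_k/2$. The eigenvalue of $\mathsf Q_+(s)$ is $\prod_kq_{+,k}(s)/(\nu_k^2+n_k^2/4)$, where
$$
q_{+,k}(s)=\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\frac{\Gamma(-\xi_k^--s)\,\Gamma(1+\xi_k^+)}{\Gamma(-\xi_k^-)\,\Gamma(1+\xi_k^++s)} .
$$
We write $q_{-,k}$ for the same function with $\nu_k\to-\nu_k$.

3. The contribution of these eigenfunctions to the fishnet is the Basso-Dixon integral $\langle\!\langle1\rangle\!\rangle$. With $\xi=(\xi_1^+,\xi_1^-,\dots,\xi_a^+,\xi_a^-)$, it is defined by
$$
\langle\!\langle f\rangle\!\rangle=\frac{(uv)^{-a/2}}{a!}\sum_{n_k\ge1}\int\prod_{k=1}^a\frac{d\nu_k}{2\pi}\frac{\sin n_k\varphi}{\sin\varphi}\frac{e^{i\nu_k\Lambda}}{(\nu_k^2+n_k^2/4)^{K}}\prod_{\alpha<\beta}(\xi_\alpha-\xi_\beta)\;f . \tag{19}
$$

Appendix A shows that no other states contribute. Thus, for imaginary $s,s'$ and $(\tau,\tau')=(+,+)$, $(-,-)$ or $(+,-)$,

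$$
\big\langle e^{sZ_b^\tau+s'Z_0^{\tau'}}\big\rangle=\Big\langle\!\!\Big\langle\prod_kq_{\tau,k}(s)\,q_{\tau',k}(s')\Big\rangle\!\!\Big\rangle . \tag{20}
$$

The gamma functions cancel in the product

$$
\prod_kq_{+,k}(s)\,q_{-,k}(-s)=\prod_{\alpha=1}^{2a}\Big(1+\frac s{\xi_\alpha}\Big)^{-1}=\exp\Big(-sP_1+\frac{s^2}2P_2+\dots\Big),\qquad P_m=\sum_\alpha\xi_\alpha^{-m}.
$$

Hence $Y$ becomes $-P_1$ and $Y^2$ becomes $P_1^2+P_2$. Likewise $\frac12\sum_\pm(Z_b^\pm-Z_0^\pm)^2$ becomes $\sum_{k,\pm}(\log q_{\pm,k})''(0)=P_2$. In terms of Schur polynomials $S_\lambda$ of the variables $1/\xi_\alpha$, eq. (18) reads

$$
\mathcal N_{a,b}=\langle\!\langle KP_2+P_1^2-\Lambda P_1\rangle\!\rangle=\langle\!\langle(K+1)S_2-(K-1)S_{11}-\Lambda S_1\rangle\!\rangle . \tag{21}
$$

*Passing to ladders.* We now transform to the measure (1), as was done for $f=1$ in [5]. For $f=S_\lambda$, the rational part of (19) is $(-1)^{a(K+1)}\det(\xi_\alpha^{-r_\beta})$, with $r_\beta=K+1-\beta+\lambda_\beta\ge1$. Insert

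$$
(\xi^+)^{-r}=\int_0^\infty dX\,\frac{X^{r-1}e^{-\xi^+X}}{(r-1)!},\qquad (\xi^-)^{-r}=-\int_{-\infty}^0dX\,\frac{X^{r-1}e^{-\xi^-X}}{(r-1)!}. \tag{22}
$$

The $\nu_k$ integral imposes $X_k^++X_k^-=\Lambda$. So $X_k^\pm=\sigma\pm t_k$ with $t_k>|\sigma|$, and $X_k^+X_k^-=-\eta_k$. The sum over $n_k$ is

$$
\sum_{n\ge1}\frac{\sin n\varphi}{\sin\varphi}\,e^{-nt}=\frac1{2(\cosh t-\cos\varphi)} .
$$

The Vandermonde determinant of the $X$'s is $\prod_k2t_k\prod_{k<l}(\eta_k-\eta_l)^2$. Altogether,

$$
\langle\!\langle S_\lambda\rangle\!\rangle=\frac1{a!\prod_{\beta=1}^{2a}(K-\beta+\lambda_\beta)!}\int\prod_kd\mu_k\,\eta_k^{b-a}\prod_{k<l}(\eta_k-\eta_l)^2\;S_\lambda(X). \tag{23}
$$

For empty $\lambda$, Andréief's identity turns this into the Basso-Dixon determinant.

Relative to that case, the factorials supply $1/K$ for $S_1$, $1/\big(K(K+1)\big)$ for $S_2$, and $1/\big(K(K-1)\big)$ for $S_{11}$. The insertion (21) therefore becomes

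$$
\frac{S_2(X)-S_{11}(X)-\Lambda S_1(X)}K=\frac1K\sum_\alpha X_\alpha(X_\alpha-\Lambda)=\frac2K\sum_k\eta_k .
$$

Multiplying a Vandermonde determinant by $\sum_k\eta_k$ raises its highest power by one. This raises the last index of the determinant from $K-1$ to $K$, and the normalization in (2) contributes a factor $K(K-1)$. The total coefficient is $2(K-1)$, which proves (6).

As a check, the local identities fix $\langle Y\rangle$ without any eigenfunctions. We have $\langle w\rangle=\langle e\rangle$ at each vertex. By (15) and (17), these values add up to $-\langle Y\rangle$ along each row and to $\langle Y+\Lambda\rangle$ along each column. Hence $K\langle Y\rangle=-a\Lambda\langle1\rangle$, in agreement with (23) for $S_1(X)=a\Lambda$.

### C. Examples and comments on periods

For $a=1$, eq. (6) is the ladder-type identity $\mathcal N_{1,b}=2bF_{b+1}$. For $a=2$ it gives

$$
\mathcal N_{2,b}=2(b+1)F_{b-1}F_{b+2}-\frac{2b(b-1)}{b+2}F_bF_{b+1}. \tag{24}
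$$

At $b=2$, in the numbering of [8], this is

$$
\mathcal I_5^{(5)}-2\mathcal I_{34}^{(5)}+4\big[\mathcal I_{27}^{(5)}(u,v)+\mathcal I_{27}^{(5)}(v,u)\big]=6F_1F_4-F_2F_3,
$$

the five-loop relation obtained from the octagon in [6, 8]. The first case with a $3\times3$ determinant is the ten-loop identity $\mathcal N_{3,3}=10F_{1,3,6}$, which has thirty terms.

The period used in [8] is the integral over the cylinder with weight $uv$. The Fourier transform of $\sqrt{uv}\,F_p$ is $G^{p+1}$, so Parseval's theorem gives

$$
\mathcal P(F_pF_q)=\sum_{n\ge1}n^2\int\frac{d\nu}{2\pi}\,G^{p+q+2}=\binom{2p+2q+2}{p+q+1}\zeta_{2p+2q+1}.
$$

Equation (24) thus yields a linear relation among $f$-graph periods at every odd loop order from five on:

$$
\mathcal P(\mathcal N_{2,b})=\frac{4(2b+1)}{b+2}\binom{4b+4}{2b+2}\zeta_{4b+3}.
$$

For $b=2$ this reproduces the value $5\times924\,\zeta_{11}$ in [8].

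## V. Discussions and Outlook

We have derived the next-to-fishnet identities for all $a$ and $b$, together with the four-loop magic identity. The higher-loop identities obtained from the latter by inverse boxing [8] are therefore also independent of the octagon duality.

Several questions remain. We have not proved the five-loop identity for $M_{1,2}+M_{2,2}$ or the new six-loop identities of [8], and we have not evaluated $\mathcal I_5^{(5)}$ and $\mathcal I_{27}^{(5)}$ separately. Equation (6) is a statement about explicit integrals. That the correlator integrand produces exactly this combination at every loop order is a separate conjecture about $f$-graph coefficients.

The insertions $D^\pm$ behave as divergences of two lattice currents. The reduction (18) is reminiscent of Zamolodchikov's factorization of the $T\bar T$ operator [13]. It would be interesting to know whether higher orders of the octagon arise by iterating such a deformation of the fishnet.

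## Appendix A: The expansion (20) without completeness

We show that the boundary state of the fishnet lies in the span of the eigenfunctions, by checking that it saturates Bessel's inequality. Explicit integrals have been used in a related way to prove completeness for $SL(2,\mathbb C)$ chains [14].

Work in $L^2(\mathsf V^{-1}dy)$ and let $\mathsf T=\mathsf Q_\pm(0)$. This operator is positive and injective. It is bounded, by Hardy's inequality applied to $y_a,\dots,y_1$ in turn. For imaginary $s$ the kernels $\mathsf Q_\pm(s)$ have the same modulus as $\mathsf T$, so they are bounded too. Let $\Pi$ be the orthogonal projector onto wave packets of the eigenfunctions. It commutes with $\mathsf T$, and $\mathsf Q_+(s)$ preserves its range.

Let $\omega_m$ be $\mathsf T^m$ applied to the state with all $a$ points at $x$, smeared in $x$ with a test function. Half-integer $m$ are included through $\omega_{m-1/2}=\mathsf T^{-1/2}\omega_m$. Then $\|\omega_m\|^2$ is the smeared fishnet with $b=2m-1$ rows, without the prefactor in (3). By results 2 and 3 of sec. IV B, $\|\Pi\omega_m\|^2$ is the corresponding smearing of $\langle\!\langle1\rangle\!\rangle$.

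We prove $\Pi\omega_m=\omega_m$ for $m\ge a/2$ by induction on $a$. For $a=1$ this is Fourier analysis on the cylinder.

For $a\ge2$, evaluate $\langle\!\langle1\rangle\!\rangle$ at $b=a-1$. The smeared integrand is nonnegative, so we may regulate the sums by $e^{-\varepsilon\sum n_k}$ and let $\varepsilon\to0$. The smallest exponent is now $r=0$, for which the transform (22) is a delta function at $X=0$.

This pins one of the $a$ pairs to $\{X^+,X^-\}=\{0,\Lambda\}$, where the ratio in $d\mu$ equals one. The entry $\Lambda$ multiplies the Vandermonde determinant of the other pairs by $\prod_k(\Lambda-X_k^+)(\Lambda-X_k^-)=\prod_k(-\eta_k)$. What remains is (23) for $a-1$ columns, $a$ rows and empty $\lambda$, with the overall sign fixed by positivity:

$$
\langle\!\langle1\rangle\!\rangle_{a,a-1}=\langle\!\langle1\rangle\!\rangle_{a-1,a}=F_{2,4,\dots,2a-2}.
$$

By the induction hypothesis this equals the $(a-1)\times a$ fishnet. It is symmetric in $u\leftrightarrow v$, so it also equals the transposed $a\times(a-1)$ fishnet. Without the prefactor it behaves at worst like $1/(24)$ times logarithms as $x_2\to x_4$, so the smeared integral is finite. Hence $\|\Pi\omega_{a/2}\|=\|\omega_{a/2}\|$, that is, $\Pi\omega_{a/2}=\omega_{a/2}$. Applying powers of $\mathsf T$ completes the induction.

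Finally, let $b\ge a$ and cut the fishnet along a row into two halves, each with at least $a/2$ layers. A half with $m$ layers, the outermost one deformed, defines a vector $\omega$ of finite norm. Commutativity gives $\mathsf T\omega=\mathsf Q_\pm(s)\,\omega_m$, so $\Pi\omega=\prod_kq_{\pm,k}(s)\,\omega_m$.

If the operator is $\mathsf Q_+$, injectivity of $\mathsf T$ also gives $\Pi\omega=\omega$. This is the case for the upper half when $\tau=+$, and for the lower half when $\tau'=-$. For each of the three sign choices in (20), at least one half therefore lies in the range of $\Pi$. We may insert $\Pi$ between the halves, and (20) follows.
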